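\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\cl}{\mathcal{L}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\dg}{\mathit{deg}}
\newcommand{\val}{\mathit{val}}
\newcommand{\qc}{\mathbin{\vec{\times}}}
\newcommand{\cc}{\mathbin{\vec{\odot}}}
\newcommand{\scc}{\mathbin{\vec{\circledast}}}
\newcommand{\lc}{\mathbin{\vec{\diamond}}}
\newcommand{\NC}{\mathsf{NC}^1}
\newcommand{\tr}{\mathtt{t}}
\newcommand{\fa}{\mathtt{f}}

\title{Polynomial Normal Forms for Choice Logics\\ via Lipschitz Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

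\begin{abstract}
Choice logics rank interpretations by satisfaction degrees, which nested connectives may compare, shift, or add up. We prove that this nesting can be removed at polynomial cost and without new variables. For a class of logics that includes the standard choice connectives as well as counting and penalties, every formula is equivalent to a ranked list of classical formulas whose size is polynomial in the length and the optionality of the formula. The proof rests on a general simulation theorem: a circuit of depth $d$ with arbitrary Lipschitz gates can be evaluated to $b$ bits by Boolean formulas of depth $O(d+b)$, where gate-by-gate evaluation gives $O(d\cdot(d+b))$. This theorem also shows that logarithmic-depth $(\min,\max,+)$-circuits with small weights compute only functions in $\NC$, and that bounded-error quantum formulas are at most polynomially smaller than Boolean formulas. Finally, we settle an open question on choice logics by showing that strong equivalence can be undecidable even if all connectives are tractable.
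\end{abstract}

\section{Introduction}

A language for preferences is useful only if the rankings of interest have short descriptions in it. Qualitative Choice Logic (QCL) \citep{BBL04} and Conjunctive Choice Logic (CCL) \citep{BB16} describe rankings by adding one connective to propositional logic. \citet{BMW21} placed both in a framework in which further connectives can be defined and freely combined, one motive being that QCL and CCL cannot express every natural preference succinctly. They left open how to obtain normal forms in this framework, which connectives are associative, and how hard strong equivalence is in general.

The question of normal forms is really a question about succinctness. Every formula is equivalent to a ranked list of classical formulas, in which the $i$-th entry says that the degree is at most $i$. If this list is always short, then the new connectives and their nesting add nothing to QCL but convenience. For QCL itself a short list is easy to find, since a bound on the degree of an ordered disjunction translates into one bound for each operand. The situation changes once a connective \emph{adds} degrees, as penalty logic does \citep{DLS94}. A bound on a sum can be split in many ways, and sums may alternate with the minima and maxima that interpret $\lor$ and $\land$. Balancing a formula of length $n$ and evaluating it in binary only gives classical formulas of size $n^{O(\log\log n)}$.

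In this paper, we show that polynomial size suffices. The reason turns out to be the continuity of the operations, and it applies well beyond choice logics. Our contributions are the following:

\begin{itemize}
\item We prove that, for circuits with Lipschitz gates, depth and precision contribute \emph{additively} to Boolean depth (Theorem~\ref{thm:sim}). Nothing else is assumed about the gates.
\item We derive normal forms of size polynomial in length and optionality for all \emph{tropical} choice logics (Theorem~\ref{thm:nf}). This class contains the four logics defined by \citet{BMW21}, counting, penalties, and all their combinations. Counting is no arbitrary addition: up to mirror images, it is the only other associative, monotone and gap-free connective with the optionality of QCL and CCL (Proposition~\ref{prop:assoc}).
\item We obtain two collapses in circuit complexity. The tropical version of $\NC$ is contained in Boolean $\NC$, also uniformly (Theorem~\ref{thm:trop}), and quantum formulas can be simulated by Boolean formulas of polynomial size (Theorem~\ref{thm:quantum}).
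\item We mark two limits. A single equality test on degrees rules out polynomial normal forms unless $\mathsf{L}/\mathrm{poly}=\NC/\mathrm{poly}$, and strong equivalence is undecidable for a tractable, tropical logic (Propositions~\ref{prop:bp} and~\ref{prop:undec}).
\end{itemize}

\paragraph{Related Work}
Normal forms for QCL and CCL were given by \citet{BBL04} and \citet{BB16}. The relative succinctness of other preference languages was studied by \citet{CLLM04} and \citet{FMM21}. As usual in this area, we forbid auxiliary variables. With them, a polynomial encoding is routine, but the result is no longer equivalent to the original formula.

Circuits of logarithmic depth over the tropical semiring can be evaluated in logarithmic space \citep{JT07}, and \citet{AM19} use the resulting class to bound the complexity of cost register automata. Moving the weights into the exponent turns such circuits into arithmetic ones, for which \citet{Jung85} gives Boolean depth $O(\log n\log^* n)$. We know of no earlier $O(\log n)$ bound. Quantum formulas were introduced by \citet{Yao93}. \citet{RV01} simulate them by Boolean \emph{circuits} of almost the same size, and \citet{CKP13} simulate read-once quantum formulas by classical formulas. \citet{AGKMP05} place bounded-width quantum branching programs in $\NC$ under a syntactic form of bounded error. We need neither of these two restrictions.

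From a technical standpoint, we borrow two classical ideas. One is the balancing of formulas \citep{Spira71,Brent74}. The other is on-line arithmetic, which pipelines operations by producing redundant digits, most significant first \citep{Avi61,TE77,Muller94}. What we add is that every Lipschitz gate can be pipelined at constant Boolean depth per digit, together with the consequences for formula size.

Section~\ref{sec:framework} recalls the framework and introduces tropical logics. Section~\ref{sec:sim} proves the simulation theorem, and Section~\ref{sec:nf} applies it to normal forms. Strong equivalence is treated in Section~\ref{sec:strong} and circuit complexity in Section~\ref{sec:complexity}. Section~\ref{sec:conclusion} concludes.

\section{Choice Logic Framework}\label{sec:framework}

We first recall the definitions of \citet{BMW21}, then list the connectives that we have in mind, and finally isolate what they have in common. Throughout, $\mathbb{N}=\{1,2,\dots\}$, $D_k=\{1,\dots,k,\infty\}$, and an interpretation $\I$ is a set of variables.

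\subsection{Syntax and Semantics}

\begin{definition}
A choice logic $\cl$ has finitely many binary choice connectives. Each connective $\circ$ comes with an optionality function $\opt^\circ\colon\mathbb{N}^2\to\mathbb{N}$, where $\opt^\circ(k,\ell)\le(k+1)(\ell+1)$, and with degree functions
\[
\dg^\circ(k,\ell,\cdot,\cdot)\colon D_k\times D_\ell\to D_{\opt^\circ(k,\ell)} .
\]
Formulas are built from variables with $\neg,\land,\lor$ and the choice connectives. A variable $a$ has optionality $1$, and its degree under $\I$ is $1$ if $a\in\I$ and $\infty$ otherwise. If $F$ and $G$ have optionalities $k,\ell$ and degrees $m,n$ under $\I$, then
\begin{enumerate}
\item $\neg F$ has optionality $1$, and degree $1$ if $m=\infty$ and $\infty$ otherwise;
\item $F\land G$ and $F\lor G$ have optionality $\max(k,\ell)$, and degrees $\max(m,n)$ and $\min(m,n)$, respectively;
\item $F\circ G$ has optionality $\opt^\circ(k,\ell)$ and degree $\dg^\circ(k,\ell,m,n)$.
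\end{enumerate}
The logic is tractable if all $\opt^\circ$ and $\dg^\circ$ are computable in polynomial time.
\end{definition}

We write $\opt(F)$ and $\dg(\I,F)$ for optionality and degree, and $|F|$ for the number of nodes of $F$. A formula without choice connectives is \emph{classical}. The constants $\top$ and $\bot$ abbreviate $a\lor\neg a$ and $a\land\neg a$. The \emph{preferred models} of $F$ are the interpretations of least finite degree.

Two formulas are \emph{fully equivalent} if they have the same optionality and the same degree under every interpretation. They are \emph{strongly equivalent} if replacing an occurrence of one by the other never changes the preferred models of a formula. We use two results of \citet{BMW21}: full equivalence implies strong equivalence, and $\opt(F)<2^{|F|^2}$.

\subsection{Examples of Choice Logics}

Table~\ref{tab:conn} lists the connectives of QCL, CCL, Simple Conjunctive Choice Logic (SCCL) and Lexicographic Choice Logic (LCL), and two connectives that add degrees. The degree of $a_1\oplus\dots\oplus a_r$ is one plus the number of false variables, or $\infty$ if all are false. The connective $\boxplus$ requires both operands and adds their penalties.

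\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
& & optionality & degree\\
\midrule
QCL & $\qc$ & $k+\ell$ & $m$ if $m<\infty$; else $n+k$\\
CCL & $\cc$ & $k+\ell$ & $n$ if $m=1$, $n<\infty$; else $m+\ell$\\
SCCL & $\scc$ & $k+1$ & $m$ if $n<\infty$; else $m+1$\\
LCL & $\lc$ & $k\ell+k+\ell$ & $(m-1)\ell+n$ if $m,n<\infty$;\\
&&& $k\ell+m$ if $m<\infty=n$; else $k\ell+k+n$\\
counting & $\oplus$ & $k+\ell$ & $m+n-1$ if $m,n<\infty$;\\
&&& $m+\ell$ if $m<\infty=n$; else $n+k$\\
penalty & $\boxplus$ & $k+\ell-1$ & $m+n-1$\\
\bottomrule
\end{tabular}
\caption{Choice connectives. Sums involving $\infty$ are $\infty$.}\label{tab:conn}
\end{table}

Call a connective \emph{monotone} if its degree functions are non-decreasing in $m$ and $n$, and \emph{gap-free} if they are surjective. Call it \emph{associative} if both bracketings of three operands agree for all optionalities and degrees of the operands. Its \emph{mirror image} is obtained by swapping the operands.

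\begin{proposition}\label{prop:assoc}
The associative, monotone and gap-free connectives with optionality $k+\ell$ are exactly $\qc$, $\cc$, their mirror images, and $\oplus$.
\end{proposition}
\begin{proof}
These five are monotone and gap-free by inspection. Associativity is known for $\qc$ and $\cc$ \citep{BBL04,BMW21}. It holds for $\oplus$, since $\oplus$ is $m+n-1$ when $\infty$ is read as the optionality plus one.

Let $\circ$ be any connective with these properties. For $w\in\{\tr,\fa\}^r$, let $\langle w\rangle\in D_r$ be the degree of the $\circ$-product of $r$ variables with truth values $w$. By gap-freeness and induction, every element of $D_r$ has this form. As $\dg^\circ(|u|,|w|,\langle u\rangle,\langle w\rangle)=\langle uw\rangle$, the map $\langle\cdot\rangle$ determines $\circ$.

Monotonicity and gap-freeness give $\langle\tr\tr\rangle=1$ and $\langle\fa\fa\rangle=\infty$. Up to mirroring, they leave the values $(1,2)$, $(2,\infty)$ and $(2,2)$ for $(\langle\tr\fa\rangle,\langle\fa\tr\rangle)$. In these three cases, respectively, the rule $\tr\fa\to\tr\tr$, $\fa\tr\to\fa\fa$ or $\fa\tr\to\tr\fa$ preserves $\langle\cdot\rangle$. It rewrites every word of length $r$ to some $\fa^i\tr^{r-i}$ in the first case, and to some $\tr^{r-i}\fa^i$ in the other two. These $r+1$ words must take all $r+1$ degrees, and by monotonicity they do so in the order of $i$. So each case admits at most one connective, and $\qc$, $\cc$, $\oplus$ realize the three cases.
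\end{proof}

\subsection{Tropical Choice Logics}

The \emph{status} of a degree $m$ is \emph{perfect} if $m=1$, \emph{imperfect} if $1<m<\infty$, and \emph{failed} if $m=\infty$. We put $v(m)=m$ for finite $m$ and $v(\infty)=0$.

\begin{definition}\label{def:tropical}
A connective $\circ$ is status-preserving if the status of $\dg^\circ(k,\ell,m,n)$ is determined by $k$, $\ell$ and the statuses of $m$ and $n$. It is tropical if, in addition,
\[
v(\dg^\circ(k,\ell,m,n))=(\alpha\, v(m)+\beta)\star(\alpha'\, v(n)+\beta'),
\]
where $\star\in\{\min,\max,+\}$ and the integers $\alpha,\alpha'\ge0$ and $\beta,\beta'$ are determined by the same data and satisfy
\begin{equation}\label{eq:growth}
\alpha k,\ \alpha'\ell,\ |\beta|,\ |\beta'|\ \le\ \opt^\circ(k,\ell).
\end{equation}
A choice logic is tropical if it is tractable, all its choice connectives are tropical, and the resulting status and the parameters are computable in polynomial time.
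\end{definition}

Every connective in Table~\ref{tab:conn} is tropical, with $\star$ being $+$; for a failed result one sets all parameters to $0$. The same holds for $\land$ and $\lor$, which use $\max$ and $\min$ when no operand has failed. It also holds for $\neg$, which we treat as a binary connective with a dummy variable as its second operand. Any combination of tropical logics is tropical.

\section{Lipschitz Circuits}\label{sec:sim}

We now develop the tool behind our results. We say that a function $\varphi$ on interpretations \emph{has depth $D$} if, for every set $S$, some classical formula of depth at most $D$ holds exactly when $\varphi(\I)\in S$. Such a formula has fewer than $2^{D+1}$ nodes. Disjunctive normal forms give two simple facts:
\begin{itemize}
\item A function of boundedly many functions, each of depth $D$ and with boundedly many values, has depth $D+O(1)$.
\item If an integer function with $|\varphi|\le R$ has a sign and binary digits of depth $D$, then $\varphi$ has depth $D+O(\log 2R)$.
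\end{itemize}

\begin{definition}
An $(r,\lambda)$-circuit is an acyclic network of gates with one output gate. Each input gate $g$ has a real value $\val(g)$ that depends on the interpretation. Each other gate $g$ has predecessors $g_1,\dots,g_r$, not necessarily distinct, and $\val(g)=f_g(\val(g_1),\dots,\val(g_r))$. Here $f_g\colon\mathbb{R}^r\to\mathbb{R}$ is any function with
\[
|f_g(x)-f_g(y)|\le\lambda\max_t|x_t-y_t|\qquad\text{for all }x,y .
\]
\end{definition}

If one level of the circuit is evaluated after the other, every level waits for all digits of the previous one. However, a leading digit of a gate depends only on leading digits of its predecessors. We therefore compute the digits along diagonals.

\begin{theorem}\label{thm:sim}
Fix $r$ and $\lambda$. Consider an $(r,\lambda)$-circuit of depth $d$ whose input values have depth $D_0$, and in which all values always lie in $[-2^J,2^J]$, where $J\in\mathbb{N}$. Then for every $b\in\mathbb{N}$ there is a function of depth
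\[
D=D_0+O(d+J+b)
\]
that always differs from the output value by at most $2^{-b}$. Its formulas can be constructed in time $2^{O(D)}$, provided that the formulas for the inputs can be constructed, and the $f_g$ evaluated on dyadic numbers with $O(D)$ bits, within such a bound.
\end{theorem}
\begin{proof}
Fix $c\in\mathbb{N}$ with $2^{c-1}\ge\lambda$, and write $\lfloor x\rceil=\lfloor x+\frac12\rfloor$.

\emph{Approximations.} For every gate $g$ and integer $j$ we define an integer $a_j(g)$, which depends on the interpretation. For $j\ge J$ let $a_j(g)=0$. For $j<J$ let $a_j(g)=\lfloor 2^{-j}\val(g)\rceil$ if $g$ is an input gate, and otherwise
\begin{equation}\label{eq:approx}
a_j(g)=\Big\lfloor 2^{-j}f_g\big(2^{j-c}a_{j-c}(g_1),\dots,2^{j-c}a_{j-c}(g_r)\big)\Big\rceil .
\end{equation}
We claim that
\begin{equation}\label{eq:error}
|\val(g)-2^ja_j(g)|\le2^j .
\end{equation}
This is clear for $j\ge J$ and for input gates. In \eqref{eq:approx}, each argument of $f_g$ is off by at most $2^{j-c}$ by induction. So the error is at most $\lambda2^{j-c}+2^{j-1}\le2^j$.

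\emph{Digits.} For $j<J$ put $e_j(g)=a_j(g)-2a_{j+1}(g)$. By \eqref{eq:error} we have $e_j(g)\in\{-3,\dots,3\}$, and telescoping gives
\begin{equation}\label{eq:digits}
a_j(g)=\sum_{i=j}^{J-1}2^{i-j}e_i(g).
\end{equation}
Let $g$ not be an input gate. By \eqref{eq:approx} and \eqref{eq:digits}, $e_j(g)$ is a fixed function of the columns
\[
E_i=(e_i(g_1),\dots,e_i(g_r)),\qquad j-c\le i<J .
\]

\emph{Formulas.} Let $K=4r$, and let $h(g)$ be the length of a longest path from an input to $g$. For every $j<J$ and digit $\varepsilon$ we construct a formula $[e_j(g)=\varepsilon]$ that expresses this equation and has depth at most
\begin{equation}\label{eq:depth}
D_0+K(J-j)+K(c+1)\,h(g).
\end{equation}
For an input gate, $e_j(g)$ is a function of $\val(g)$, so depth $D_0$ suffices. For any other gate we distinguish cases on the columns, with the \emph{least} significant column outermost. For $j-c\le i\le J$ and a sequence $w$ of candidate values for $E_{j-c},\dots,E_{i-1}$, define $\Phi_i(w)$ as follows. The formula $\Phi_J(w)$ is $\top$ if the columns $w$ yield the digit $\varepsilon$, and $\bot$ otherwise. For $i<J$,
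\[
\Phi_i(w)=\bigvee_{\eta\in\{-3,\dots,3\}^r}\Big(\bigwedge_{t=1}^r[e_i(g_t)=\eta_t]\ \land\ \Phi_{i+1}(w\eta)\Big).
\]
Under any interpretation exactly one $\eta$ matches $E_i$. Hence $\Phi_{j-c}$, applied to the empty sequence, expresses $e_j(g)=\varepsilon$.

With balanced disjunctions and conjunctions, one step of this recursion adds depth at most $3r+r=K$. So the subformulas $[e_i(g_t)=\eta_t]$ start at depth at most $K(i-j+c+1)$. By induction on $h$, they end at depth at most
\[
K(i-j+c+1)+D_0+K(J-i)+K(c+1)(h(g)-1).
\]
The index $i$ cancels, and what remains is \eqref{eq:depth}. The constants $\top$ and $\bot$ end at depth at most $K(J-j+c)+2$, which also obeys \eqref{eq:depth}.

\emph{Output.} For the output gate $g$, the function $2^{-b}a_{-b}(g)$ has the required accuracy by \eqref{eq:error}. By \eqref{eq:digits}, it is determined by $J+b$ digits. One more case distinction of the same kind expresses any property of it, at additional depth $O(J+b)$.

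Only indices $j\ge-b-cd$ occur. So the construction evaluates the $f_g$ on dyadic numbers with $O(d+J+b)$ bits, at most twice for each constant $\Phi_J(w)$. This gives the time bound.
\end{proof}

Formulas need not be shallow, so we also need balancing. Let $T$ be a tree in which every inner node has two children. A \emph{context} is a subtree of $T$ in which a smaller subtree has been replaced by a hole. Subtrees and contexts can be assembled by three operations:
\begin{itemize}
\item \emph{attach} the subtree at one child of a node $w$ to $w$, leaving a hole at the other child;
\item \emph{compose} a context with the context that starts at its hole;
\item \emph{fill} the hole of a context with the subtree that belongs there.
\end{itemize}
The following lemma goes back to \citet{Spira71} and \citet{Brent74}.

\begin{lemma}\label{lem:balance}
A tree with $n$ leaves can be assembled from its leaves by an expression of depth $O(\log n)$ in these operations. The expression can be found in polynomial time.
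\end{lemma}
\begin{proof}
The size of a subtree or context is its number of leaves, not counting the hole.

In a subtree of size $s\ge2$, let $w$ be the lowest node with more than $s/2$ leaves below it. The subtrees at the children of $w$ and the context above $w$, if any, have size at most $s/2$. At most three operations put them together.

In a context of size $s$, every inner node on the path to the hole has a side subtree. Let $w$ be the first node at which the total size of these side subtrees exceeds $s/2$. The contexts above and below $w$, if any, have size at most $s/2$, and the side subtree at $w$ has size at most $s$. Again three operations suffice. Thus the size halves within six levels of the expression.
\end{proof}

\begin{proposition}\label{prop:terms}
Let $T$ be a tree with $n$ leaves. Suppose that each leaf carries an integer in $[-R,R]$, that each inner node carries one of the operations $\min,\max,+$, and that these labels are functions of the interpretation of depth $D_0\ge2$. Then the value of $T$ has depth $D=D_0+O(\log 2nR)$. Its formulas can be constructed from those for the labels in time $2^{O(D)}$.
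\end{proposition}
\begin{proof}
All nodes have values in $[-M,M]$, where $M=nR$. For a triple of integers let
\[
\langle s,p,q\rangle(x)=\min(\max(x+s,p),q).
\]
We represent a subtree by its value, and a context by a triple that maps the value at its hole to the value at its root.

Attaching a subtree of value $y$ gives $\langle y,-M,M\rangle$ at a node labelled $+$, $\langle0,y,M\rangle$ at a node labelled $\max$, and $\langle0,-M,y\rangle$ at a node labelled $\min$. In all three cases this triple is
\[
\big\langle\min(\max(y,-z_1),z_1),\ \min(y,z_2),\ \max(y,z_3)\big\rangle,
\]
where $(z_1,z_2,z_3)$ is $(M,-M,M)$, $(0,M,M)$ or $(0,-M,-M)$, respectively. The numbers $\pm z_t$ are functions of the label, and we use them as inputs. Filling applies a triple to a value. By distributivity, composing is given by
\[
\langle s',p',q'\rangle\circ\langle s,p,q\rangle=
\big\langle s+s',\ \max(p+s',p'),\ \min(\max(q+s',p'),q')\big\rangle .
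\]
So each operation of Lemma~\ref{lem:balance} is a fixed circuit of constant depth over $\min,\max,+$.

We obtain a $(2,2)$-circuit of depth $d=O(\log n)$ for the value of $T$. Its inputs are bounded by $M$, so all its values are bounded by $2^dM$. Apply Theorem~\ref{thm:sim} with $b=2$. As the output is an integer, the approximation determines it.
\end{proof}

\section{Normal Forms}\label{sec:nf}

We are ready to return to choice logics.

\begin{definition}
A normal form of $F$ is a formula $A_1\qc\cdots\qc A_R$ that is fully equivalent to $F$, where the $A_i$ are classical formulas over the variables of $F$.
\end{definition}

The degree of such a formula is the least $i$ for which $A_i$ holds, or $\infty$ if there is none. Its optionality is $R$. Hence a normal form of $F$ has exactly $\opt(F)$ operands, and its size has to grow with $\opt(F)$. Our main theorem on choice logics says that there is no other obstacle.

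\begin{theorem}\label{thm:nf}
Let $\cl$ be a tropical choice logic. Every $\cl$-formula $F$ has a normal form $A_1\qc\cdots\qc A_{\opt(F)}$ in which $A_i$ expresses $\dg(\I,F)\le i$ and has depth $O(\log(2|F|\cdot\opt(F)))$. It can be computed in time polynomial in $|F|+\opt(F)$.
\end{theorem}
\begin{proof}
Let $n=|F|\ge2$ and $R=\opt(F)$; the case $n=1$ is trivial. We identify the nodes of $F$ with subformulas and treat all connectives as tropical. The optionalities of the nodes do not depend on the interpretation. They have at most $n^2$ bits and can be computed in polynomial time.

\emph{Statuses.} Each inner node computes its status from those of its children by a fixed table. Apply Lemma~\ref{lem:balance} to the subtree at a node $u$. Represent subtrees by statuses, and contexts by maps from statuses to statuses. There are only $3$ statuses and $27$ such maps, so the status of $u$ has depth $O(\log n)$.

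The parameters $\star_u,\alpha_u,\alpha'_u,\beta_u,\beta'_u$ of Definition~\ref{def:tropical} at an inner node $u$ are functions of the statuses of its children. Thus they have depth $O(\log n)$ as well. By \eqref{eq:growth}, the numerical ones have at most $n^2$ bits.

\emph{Multipliers.} We move all multiplications down to the leaves. Let $\mu(F)=1$. If $u$ has children $u_1,u_2$, let $\mu(u_1)=\mu(u)\alpha_u$ and $\mu(u_2)=\mu(u)\alpha'_u$. By \eqref{eq:growth} and induction from the root,
\[
0\le\mu(u)\cdot\opt(u)\le R .
\]
Consequently $\mu(u)$, $\mu(u)\beta_u$ and $\mu(u)\beta'_u$ lie in $[-R,R]$.

Each of these numbers is a product of at most $n$ parameters. The product of $N$ integers with $N$ bits each is computed by Boolean circuits of depth $O(\log N)$ that can be constructed in polynomial time \citep{BCH86}. So the signs and binary digits of the three numbers have depth $O(\log n)$, and the numbers themselves have depth $O(\log nR)$.

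\emph{Degrees.} Put $w(u)=\mu(u)\cdot v(\dg(\I,u))$. Multiplication by $\mu(u)\ge0$ distributes over $\min$, $\max$ and $+$. Hence, at every inner node,
\[
w(u)=\big(w(u_1)+\mu(u)\beta_u\big)\ \star_u\ \big(w(u_2)+\mu(u)\beta'_u\big).
\]
At a leaf $u$ carrying the variable $a$, the number $w(u)$ is $\mu(u)$ if $a\in\I$, and $0$ otherwise. These equations describe $w(F)=v(\dg(\I,F))$ as the value of a tree with $O(n)$ leaves, whose labels satisfy the assumptions of Proposition~\ref{prop:terms} with $D_0=O(\log nR)$. So $w(F)$ has depth $O(\log nR)$. Let $A_i$ express $1\le w(F)\le i$. Every step takes time $(nR)^{O(1)}$.
\end{proof}

For most connectives in Table~\ref{tab:conn} the optionality is linear, and the normal form can be written with the connective itself.

\begin{corollary}\label{cor:translate}
Let $F$ be built from the classical connectives and any mixture of $\qc,\cc,\scc,\oplus,\boxplus$ and their mirror images. Then one can compute in polynomial time classical formulas $A_1,\dots,A_R$ such that $F$ is fully equivalent to each of
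\[
A_1\qc\cdots\qc A_R,\quad A_R\cc\cdots\cc A_1,\quad A_R\scc\cdots\scc A_1,\quad A_1\oplus\cdots\oplus A_R,
\]
bracketed to the left. In particular, QCL, CCL, SCCL and the counting logic are equally succinct up to polynomials, and combining them or adding penalties gains nothing.
\end{corollary}
\begin{proof}
By induction, $R=\opt(F)\le|F|$. Take the $A_i$ from Theorem~\ref{thm:nf}. All four formulas have optionality $R$. If $F$ has finite degree $m$, then exactly $A_m,\dots,A_R$ hold, and Table~\ref{tab:conn} gives degree $m$ in each case. If $F$ has degree $\infty$, then no $A_i$ holds, and all four have degree $\infty$.
\end{proof}

For formulas of logarithmic nesting depth, the special shape of tropical connectives is not needed. Call a logic \emph{Lipschitz} if its connectives are status-preserving and there is a constant $\lambda\ge1$ with the following property: for fixed $k$, $\ell$ and statuses, changing $v(m)$ and $v(n)$ by at most $\delta$ changes $v(\dg^\circ(k,\ell,m,n))$ by at most $\lambda\delta$.

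\begin{proposition}\label{prop:lipschitz}
In a Lipschitz choice logic, a formula of depth $h\ge1$ whose subformulas have optionality at most $R$ has a normal form of size $(2^hR)^{O(1)}$.
\end{proposition}
\begin{proof}
All statuses have depth $O(h)$. At an inner node, code the two statuses of the children by $z\in\{1,\dots,9\}$. The map $f$ that sends $(v(m),v(n),Rz)$ to $v(\dg^\circ(k,\ell,m,n))$ is $\lambda$-Lipschitz on its finite domain, because its values lie in $[0,R]$ and points with different codes are at least $R$ apart. The function $x\mapsto\min_p(f(p)+\lambda\|x-p\|_\infty)$, with $p$ ranging over the domain, is a $\lambda$-Lipschitz extension to $\mathbb{R}^3$. So $v(\dg(\I,F))$ is computed by a $(3,\lambda)$-circuit of depth $h$, whose inputs are the variables and the numbers $Rz$. Apply Theorem~\ref{thm:sim} with $b=2$.
\end{proof}

Some restriction on the connectives is necessary in Theorem~\ref{thm:nf}. Let $\triangleright$ have optionality $\max(k,\ell)$. Its degree is $n$ if $m=\ell$ and both $m$ and $n$ are imperfect, and it is $m$ otherwise. This connective is tractable and status-preserving.

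\begin{proposition}\label{prop:bp}
If all formulas of the logic with connectives $\qc$ and $\triangleright$ have normal forms of polynomial size, then $\mathsf{L}/\mathrm{poly}=\NC/\mathrm{poly}$.
\end{proposition}
\begin{proof}
It suffices to turn branching programs into classical formulas of polynomial size. Number the nodes of a program by $2,\dots,s$ such that $2$ accepts, $3$ rejects, $s$ is the start, and all edges lead to smaller numbers.

The formula $C_i=\bot\qc\cdots\qc\bot\qc\top$ with $i$ operands has optionality $i$ and constant degree $i$. If node $i\ge4$ moves to $p$ when $x$ is true and to $q$ otherwise, let
\[
G_i=(x\land C_p)\lor(\neg x\land C_q)\lor(\bot\land C_i).
\]
Its optionality is $i$, and its degree is the successor of node $i$. Hence the degree of $(\cdots((C_s\triangleright G_s)\triangleright G_{s-1})\cdots)\triangleright G_4$ is the sink that the program reaches. This formula has size $O(s^2)$. Given a normal form of it, $\neg A_1\land A_2$ expresses acceptance.
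\end{proof}

\section{Strong Equivalence}\label{sec:strong}

\citet{BMW21} show that strong equivalence is $\mathsf{coNP}$-complete for tractable logics that either ignore optionality or always detect it. They ask for its complexity in the remaining tractable logics. One might hope that small normal forms lead to a general upper bound. This is not so, because a normal form does not reveal whether some context can tell two optionalities apart.

\begin{proposition}\label{prop:undec}
Strong equivalence is in $\Pi^0_1$ for every tractable choice logic. It is $\Pi^0_1$-complete, and hence undecidable, for some tropical logic with $\opt(F)\le2|F|$.
\end{proposition}
\begin{proof}
For membership, enumerate all formulas and replacements and compare preferred models.

For hardness, write $\hat k=\lceil k/2\rceil$ and define three connectives. The connectives $\circ_1$ and $\circ_2$ have degree $m$, and optionalities $2\hat k+1$ and $2\hat k$, respectively. The connective $\circ_3$ has optionality $1$. Its degree is $1$ if $k$ is even and the $\hat k$-th Turing machine halts on the empty input within $\log_2\hat\ell$ steps, and it is $\infty$ otherwise. This logic is tropical, and $\opt(F)\le2|F|$ follows by induction.

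Let $A_1=a$, $A_{j+1}=A_j\circ_1a$ and $B_j=A_j\circ_2a$. Then $A_j$ and $B_j$ always have the same degree as $a$, and their optionalities are $2j-1$ and $2j$. We show that they are strongly equivalent if and only if machine $j$ does not halt.

If it halts after $t$ steps, then every interpretation is a preferred model of $B_j\circ_3A_{2^t}$, whereas $A_j\circ_3A_{2^t}$ has none.

Suppose that it does not halt, and replace an occurrence of $A_j$ by $B_j$ in some formula. We claim that every subformula above this occurrence keeps its degrees, and that its optionality either stays the same or changes from $2j-1$ to $2j$. The classical connectives preserve this property. So do the choice connectives: $\hat k$ and $\hat\ell$ do not change, and $\circ_3$ yields $\infty$ whenever $\hat k=j$. Thus the preferred models stay the same.
\end{proof}

\section{Computational Complexity}\label{sec:complexity}

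Theorem~\ref{thm:sim} does not mention choice logics, and we now apply it to two other models of computation.

A \emph{tropical $\NC$ family} consists of circuits of depth $O(\log n)$, one for each input length $n$, with binary gates $\min,\max,+$ over $\{0,1,2,\dots,\infty\}$. Each input gate takes a value from a fixed finite set, selected by one symbol of the input word. The family is \emph{uniform} if the label of the gate reached from the output along a given path can be decided in alternating time $O(\log n)$. Recall that uniform $\NC$ is alternating logarithmic time \citep{Ruzzo81}.

\begin{theorem}\label{thm:trop}
The output of a tropical $\NC$ family can be computed, in binary, by Boolean $\NC$ circuits. If the family is uniform, it can be computed in uniform $\NC$.
\end{theorem}
\begin{proof}
Let $d=O(\log n)$ bound the depth, and let $C\ge1$ bound the finite input values. Replace the input value $\infty$ by $M=2^dC+1$. By induction, a gate with a finite value keeps this value, which is below $M$, and a gate with value $\infty$ gets a value of at least $M$. We now have a $(2,2)$-circuit with integer values, with $D_0=O(1)$ and $J=O(\log n)$. Theorem~\ref{thm:sim} with $b=2$ gives the first claim.

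For the second claim, an alternating machine evaluates the formulas from the proof of Theorem~\ref{thm:sim}, with $c=2$. It stores the path from the output to the current gate $g$, and it stores the current index in unary. To verify $e_j(g)=\varepsilon$, it guesses the type of $g$ and checks this guess in a separate universal branch. If $g$ is an input gate, it computes the digit directly. Otherwise it runs through $i=j-2,\dots,J-1$. In each round it guesses the column $E_i$ and writes it down. It then universally either continues with $i+1$, or drops its current task and verifies one of the two guessed digits. On reaching $i=J$, it checks \eqref{eq:approx} for the guessed columns. The digits of the output gate are guessed and challenged in the same way.

A round takes constant time, and by \eqref{eq:depth} every branch has $O(\log n)$ rounds. Each branch ends with one check, which takes time $O(\log n)$: it is either a query about a gate label, or consists of boundedly many additions, comparisons and shifts of numbers with $O(\log n)$ bits.
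\end{proof}

For example, the function of any fixed weighted automaton over $(\min,+)$ with non-negative integer weights is in uniform $\NC$, since it is a balanced product of matrices of constant size.

A \emph{quantum formula} \citep{Yao93} can be viewed as a tree whose leaves carry qubits $|x_i\rangle$, $|0\rangle$ or $|1\rangle$, and whose inner nodes apply arbitrary quantum channels from at most $r$ qubits to one qubit \citep{RV01,CKP13}. A variable may occur at many leaves. The qubit at the root is measured. The formula computes a Boolean function with \emph{margin} $\epsilon$ if the measurement gives the correct value with probability at least $\frac12+\epsilon$ on every input.

\begin{theorem}\label{thm:quantum}
Fix $r$. A Boolean function that is computed with margin $\epsilon$ by a quantum formula with $n$ leaves has a classical formula of size $(n/\epsilon)^{O(1)}$.
\end{theorem}
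\begin{proof}
Absorb unary gates into their neighbours. Split the other gates into binary nodes that collect the qubits before the channel is applied. Every wire then carries at most $r$ qubits.

Apply Lemma~\ref{lem:balance}. Represent a subtree by its density matrix. Represent a context by the channel $\Psi$ that it applies to the state at its hole, that is, by the numbers $\langle i|\Psi(|k\rangle\langle l|)|j\rangle$. These are the entries of a positive semidefinite matrix whose diagonal entries are probabilities. So all numbers in both representations have modulus at most $1$.

Disjoint subtrees are in a product state. Therefore attaching is linear in the representation of the subtree, and composing and filling are bilinear. The coefficients have modulus at most $1$, and the number of terms is bounded in terms of $r$. Separate real and imaginary parts, and truncate every argument to $[-1,1]$, which changes no actual value. Each resulting number is then computed by a gate whose arity and Lipschitz constant are bounded in terms of $r$.

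The acceptance probability is an entry of the density matrix at the root. It is thus the output of a Lipschitz circuit of depth $O(\log n)$ with $J=1$ and $D_0=O(1)$. Apply Theorem~\ref{thm:sim} with the least $b$ such that $2^{-b}<\epsilon$, and take the formula which says that the approximation exceeds $\frac12$.
\end{proof}

Table~\ref{tab:summary} collects the simulations obtained in this paper.

\begin{table}[t]
\centering
\begin{tabular}{ll}
\toprule
Source & Size of the classical formulas\\
\midrule
Tropical choice logics & $(|F|\cdot\opt(F))^{O(1)}$\\
QCL, CCL, SCCL, counting, penalties, mixed & $|F|^{O(1)}$\\
Lipschitz choice logics, depth $h$, optionalities $\le R$ & $(2^hR)^{O(1)}$\\
Tropical $\NC$ families & $n^{O(1)}$\\
Quantum formulas with margin $\epsilon$ & $(n/\epsilon)^{O(1)}$\\
\bottomrule
\end{tabular}
\caption{Summary of the simulations.}\label{tab:summary}
\end{table}

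\section{Conclusion}\label{sec:conclusion}

We have shown that Lipschitz gates can be simulated by Boolean formulas at a cost in depth that is additive in the precision. For choice logics, this gives normal forms of polynomial size whenever the connectives are tropical and the optionality is polynomial. Nesting qualitative and additive preferences is therefore no more succinct than listing classical alternatives in QCL. The same theorem collapses tropical $\NC$ and quantum formulas to their Boolean counterparts. We also classified the associative, monotone and gap-free connectives with the optionality of QCL, and showed that strong equivalence is undecidable in general.

Several questions remain. Our polynomials have large exponents, which we have not tried to reduce. For LCL the optionality can be exponential, and then every normal form in our sense is exponential too. We do not know whether LCL has lexicographic normal forms of polynomial size, nor whether Theorem~\ref{thm:trop} extends to weights with polynomially many bits. It is also open whether the dependence on the nesting depth in Proposition~\ref{prop:lipschitz} can be removed for $\lambda=1$, and whether formulas without negation have small normal forms without negation.

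\end{document}
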